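\documentclass[a4paper,USenglish,cleveref,thm-restate]{lipics-v2021}
\usepackage{booktabs}
\usepackage{nicefrac}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\hideLIPIcs
\nolinenumbers
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\chain}{\triangleright}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\loss}{\operatorname{loss}}

\title{A Doubly Exponential Counterexample to the Kernel Conjecture for Pinwheel Scheduling}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Counterexample to the Kernel Conjecture}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
A pinwheel instance consists of $n$ tasks with integer periods $a_1\leq\cdots\leq a_n$.
At most one task is performed per day, and task~$i$ must occur in any $a_i$ consecutive days.
A day without a task is a \emph{holiday}.
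G\k{a}sieniec, Smith, and Wild~[ALENEX 2022] conjectured that an instance that admits recurring holidays admits one every $2^n$ days, and that periods above $2^{n-1}$ are never needed for schedulability.
These statements are known as the $2^n$ conjecture and the Kernel conjecture.

We disprove both.
There is an $\varepsilon>0$ such that, for all large $n$, some schedulable instance with $n$ tasks becomes unschedulable when its largest period is lowered below $2^{2^{n^\varepsilon}}$.
Each of its periodic schedules has at least this length.
The instance has density below $0.88$, whereas Fujiwara, Gutowski, Ouchi, and Wolff~[arXiv 2026] proved that density at most $\nicefrac56$ guarantees a schedule of length less than $4\cdot2^n$.
Since periods above $n^{2^{n-1}}$ are never needed, the true growth is doubly exponential in a power of~$n$.

The proof uses no computer.
It builds a system of tasks that needs spare days at an exactly known rate but can choose freely when to take them.
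On top of this system, each further task squares the frequency of holidays.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An \emph{instance} of pinwheel scheduling is a non-decreasing sequence $A=(a_1,\ldots,a_n)$ of positive integers, the \emph{periods} of the tasks in $[n]=\{1,\ldots,n\}$.
We call $n$ its \emph{dimension} and $\sum_i 1/a_i$ its \emph{density}.
A \emph{schedule} assigns at most one task to each day in~$\N$, and a day that receives no task is a \emph{holiday}.
The schedule is \emph{valid} if each task~$i$ occurs in any $a_i$ consecutive days.
An instance with a valid schedule is \emph{schedulable}.

Kawamura~\cite{Kawamura} proved that density at most $\nicefrac56$ implies schedulability.
Fujiwara, Gutowski, Ouchi, and Wolff~\cite{FGOW} extended this to real periods and showed that the schedules can be taken to be short.

\begin{theorem}[Fujiwara, Gutowski, Ouchi, and Wolff~\cite{FGOW}]
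\label{thm:fgow}
Every instance of dimension $n$ and density at most $\nicefrac56$, even with real periods, has a valid periodic schedule of length less than $4\cdot2^n$.
\end{theorem}

Their proof lists finitely many schedules that serve all relevant instances of small dimension.
For integer periods, such lists exist without any assumption on the density.
G\k{a}sieniec, Smith, and Wild~\cite{GSW} showed that each dimension has only finitely many minimal schedulable instances, and they called the resulting list the \emph{Pareto surface}.
The natural question is how large the periods on this surface can be.
The instance $(2,4,\ldots,2^{n-1},2^{n-1})$ shows that $2^{n-1}$ occurs, and they conjectured that this is the worst case.

\begin{conjecture}[G\k{a}sieniec, Smith, and Wild~\cite{GSW}]
\label{conj:kernel}
Let $A$ be an instance of dimension $n$.
\begin{enumerate}[(a)]
\item \emph{($2^n$ conjecture.)} If $A$ has a valid schedule with infinitely many holidays, then it has one with a holiday in any $2^n$ consecutive days.
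\item \emph{(Kernel conjecture.)} If $A$ is schedulable, then so is some instance $(a'_1,\ldots,a'_n)$ with $a_i'\leq\min\{a_i,2^{n-1}\}$ for all~$i$.
\end{enumerate}
\end{conjecture}

We show that both statements fail by a doubly exponential margin, already at densities not far above $\nicefrac56$.

\begin{theorem}
\label{thm:main}
There is an $\varepsilon>0$ such that for every sufficiently large $n$ there is a schedulable instance $(a_1,\ldots,a_n)$ of density less than $0.88$ with the following property.
In every valid schedule for $(a_1,\ldots,a_{n-1})$, the holidays have upper asymptotic density at most $2^{-2^{n^\varepsilon}}$.
\end{theorem}

Task $n$ can only use holidays of the other tasks, so we obtain the following.

\begin{corollary}
\label{cor:main}
Both parts of \cref{conj:kernel} are false.
For large $n$, the instance of \cref{thm:main} becomes unschedulable if $a_n$ is lowered below $2^{2^{n^\varepsilon}}$, and each of its valid periodic schedules has length at least $2^{2^{n^\varepsilon}}$.
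\end{corollary}

In particular, the single exponential in \cref{thm:fgow} does not extend to all schedulable instances of density below $0.88$.
Two exponentials always suffice.
This follows from the argument behind fixed-parameter tractability~\cite{GSW,KobayashiLin}, and we include the short proof for completeness.

\begin{proposition}
\label{prop:upper}
A schedulable instance of dimension $n$ remains schedulable when every period above $n^{2^{n-1}}$ is lowered to this value.
\end{proposition}

For every large integer $m$, we construct an instance $A_m$ with a distinguished \emph{last task}.
\Cref{thm:main} follows from two lemmas about it.

\begin{restatable}{lemma}{existenceLemma}
\label{lem:existence}
The instance $A_m$ has $m^{O(1)}$ tasks and is schedulable.
\end{restatable}

\begin{restatable}{lemma}{rarityLemma}
\label{lem:rarity}
In every valid schedule for $A_m$ without its last task, the holidays have upper asymptotic density at most $2^{-2^{m-1}}$.
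\end{restatable}

The source of the growth is the greedy expansion into unit fractions~\cite{Sylvester}.
If a fraction $\sigma$ of the days is spare, then a task of period $\lfloor1/\sigma\rfloor+1$ should leave a fraction less than $\sigma^2$.
Usually this fails, because such a task must be almost exactly periodic and the spare days come at the wrong times.
For example, a task of period $2^n+1$ needs every holiday of the schedule for $(2,4,\ldots,2^n)$ that has one holiday every $2^n$ days.
We need a buffer that moves spare days in time \emph{without any loss}.

Our buffer consists of tasks that we call \emph{walkers}.
Time is divided into rounds.
A walker can move to an earlier part of a round for free, but moving to a much later part costs it an extra execution.
Rare coincidences of other tasks push it earlier and earlier, so it needs one extra execution in each long cycle.
This execution may be placed anywhere in a long window.
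With $\Theta(m)$ staggered walkers, the windows overlap enough to accommodate $m$ greedy tasks.
Most of the work is to show that no schedule, however irregular, spends less than the walkers do.

\paragraph*{Related work.}
Holte, Mok, Rosier, Tulchinsky, and Varvel~\cite{Holte} introduced the problem and showed that every schedulable instance has a periodic schedule.
Kleinberg and Mishra~\cite{KleinbergMishra} proved NP-hardness, and Kobayashi, Lin, and Swernofsky~\cite{KLS} proved strong NP-completeness at density one.
Fotakis, Kanellopoulos, Mitropoulos, Pagourtzis, Papadimitriou, Pergaminelis, and Tolias~\cite{Fotakis} recently proved PSPACE-completeness.
These results do not contradict \cref{conj:kernel}, which permits periods with $n$ bits.

\paragraph*{Attribution.}
The reduction of Fotakis et al.~\cite{Fotakis} is the closest earlier work, and we use several of its ideas.
They are the division of time into rounds by a dyadic frame (\cref{lem:frame}), ascent bounds, the labeling of positions by private primes with nested reservations, and the use of tasks with ascent bound one to force adjacency.
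A hardness proof needs only one long well-behaved window.
We need an exact bound on a rate, which must also cover the moments when the structure is broken and repaired.
We prove all the facts about these gadgets that we use.

\paragraph*{Organization.}
\Cref{sec:rounds} introduces rounds and trees of residue classes.
\Cref{sec:core} describes the core of $A_m$, and \cref{sec:schedule} completes the instance and proves \cref{lem:existence}.
\Cref{sec:calm,sec:cost} prove \cref{lem:rarity}.
\Cref{sec:proofs} derives the remaining statements.

\section{Rounds and Trees}
\label{sec:rounds}

Let $w$ and $k$ be positive integers, and let $T=2^kw$.
The \emph{frame} consists of $w$ tasks of period $2^iw$ for each $i\in[k]$.
A day that is not assigned to a frame task is a \emph{work day}.

\begin{lemma}[Fotakis et al.~\cite{Fotakis}]
\label{lem:frame}
In a valid schedule for the frame, any $T$ consecutive days contain at most $w$ work days.
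There is such a schedule whose work days are the days $tT+j$ with $j\in[w]$.
\end{lemma}
\begin{proof}
Delete the days of the tasks of period $2w$.
Of any $2^iw$ consecutive days, at most $2^{i-1}w$ remain.
Hence the remaining sequence is valid for the other frame tasks with their periods halved, and the first claim follows by induction on~$k$.
For the second claim, divide the days into blocks of $w$ days, and give a block to the tasks of period $2^iw$ if its number is an odd multiple of $2^{i-1}$.
\end{proof}

In the second schedule, day $tT+j$ has \emph{height} $j$ in \emph{round} $t$.
Every task outside the frame will have a period $bT+\delta$ with $0\leq\delta\leq w$.
We call $b$ its \emph{nominal period} and $\delta$ its \emph{ascent bound}.
The task is \emph{rigid} if $\delta=0$.
It is served correctly if it occurs every $b$ rounds and its height rises by at most $\delta$ between consecutive occurrences.

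We describe families of rigid tasks by rooted trees.
Each leaf is either a \emph{pin}, written $\bullet$, or \emph{open}, written $\circ$.
The \emph{modulus} of a node is the product of the numbers of children of its proper ancestors.
Each pin is a rigid task whose nominal period is its modulus.
A \emph{placement} assigns to each node a residue class of rounds, with the modulus of that node, so that the classes of the children partition the class of their parent.

We write $\langle S_1,\ldots,S_q\rangle$ for a \emph{fork}, which is a node with subtrees $S_1,\ldots,S_q$.
We write $q\chain S$ for a \emph{$q$-chain}, which is a node whose children are $q-1$ pins and the root of $S$.
For a set $\Q$ of pairwise coprime integers, let
\[
F(\Q)=\bigl\langle\, q\chain(3\chain\circ)\,\bigr\rangle_{q\in\Q}.
\]
We will often use the following consequence of the Chinese remainder theorem.
\begin{quote}
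$(*)$ If a residue class with modulus coprime to $q$ meets the class of a $q$-chain, then it meets the class of one of the pins of this chain.
\end{quote}

\section{The Core}
\label{sec:core}

Throughout, $m$ is sufficiently large.
Set
\[
c=80(m+2),\qquad R=2c+3,\qquad D=1000R,\qquad w=37c\,(24+2D),\qquad X=c^5.
\]
Let $N$ be a power of two with $15c\leq N<30c$, and let $z$ be a prime with $1000c\leq z\leq2000c$.

There are $w$ \emph{lanes}, and lane $h$ is intended to have height $h$.
The lanes are divided into $c$ consecutive \emph{cells}, and each cell into $37$ consecutive \emph{zones}.
From bottom to top, a zone consists of a \emph{wall} of $D$ lanes, two \emph{key lanes}, $22$ \emph{gate lanes}, and a second wall of $D$ lanes.
The key and gate lanes are the $24$ \emph{inner} lanes.
The top zone of a cell is \emph{special}.
The others are \emph{ordinary} and are numbered $1,\ldots,36$ downward.

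Choose the following distinct primes in $[X,2X]$:
a \emph{label} $\pi_h$ for each lane, a second label $\pi'_h$ for each inner lane, primes $\zeta,d,\kappa_1,\ldots,\kappa_N$, and $22(z-1)-1-1776(c-1)$ \emph{padding primes}.
Only $O(c^2)$ primes are needed, so they exist.

For each cell, put
\[
W=3dz\,\prod_{s\in[N]}\kappa_s\;\prod_{h}\pi_h\pi_h',
\]
where $h$ ranges over the $888$ inner lanes of the cell.
Next, take both labels of all inner lanes of the \emph{other} cells, the padding primes, and the number $5$.
Divide them into sets $\Q_1,\ldots,\Q_{22}$ of size $z-1$, with all first labels in $\Q_1$, all second labels in $\Q_2$, and $5$ in $\Q_3$.
Let $\mu_i$ be the product of $\Q_i$.
The number
\[
M=2NW\mu_1\cdots\mu_{22}
\]
is the same for all cells.
In the special zone we replace $5$ by $25$ in $\Q_3$ and $\mu_3$, which turns this product into $5M$.
Put $B=40M$.

Lane $h$ has the tree
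\[
\pi_h\chain\bigl\langle\,E_h,\ \langle\,\zeta\chain(3\chain\circ),\ O_h\,\rangle\,\bigr\rangle ,
\]
where $E_h$ and $O_h$ are given in \cref{tab:lanes}.
We call the open leaf below the $\zeta$-chain the \emph{joint} of the lane.
In a key lane, $\mathcal K_h$ is the set of prime factors of $W$ other than $3,\pi_h,\pi'_h$.
Its size $z_0=N+1776$ is coprime to $W$.
In a gate lane, the forks $F(\Q_i\cup\{d\})$ have $z$ children.

\begin{table}[tb]
\centering
\caption{The subtrees $E_h$ and $O_h$. They will lie in even and in odd rounds, respectively.}
\label{tab:lanes}
\begin{tabular}{@{}lll@{}}
\toprule
Lane $h$ & $E_h$ & $O_h$\\
\midrule
wall lane & $\bullet$ & $\bullet$\\
key lane & $\bullet$ & $\pi'_h\chain F(\mathcal K_h)$\\
$i$-th gate lane of its zone & $\pi'_h\chain\bigl\langle\,\kappa_s\chain F(\Q_i\cup\{d\})\,\bigr\rangle_{s\in[N]}$ & $\bullet$\\
\bottomrule
\end{tabular}
\end{table}

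The \emph{core} consists of all pins and the following tasks.
\begin{itemize}
\item For each $h<w$, a \emph{link} with nominal period $42\zeta\pi_h\pi_{h+1}$ and ascent bound $1$.
\item For the $i$-th gate lane $h$ of each zone and each $s\in[N]$, a rigid \emph{blocker} with nominal period $6Nd\pi_h\pi'_h\kappa_s\mu_i$. It belongs to lane $h$.
\item For each cell, a \emph{walker} with nominal period $W$ and ascent bound $23$, and $36$ \emph{partners} with nominal period $W$ and ascent bound $w$.
\end{itemize}
The \emph{skeleton} consists of the links and of all pins except those inside the subtree that follows a $\pi'_h$-chain.

The number $X^4$ bounds the size and the nominal periods of the skeleton, and $P=X^{2z}$ bounds those of the core.
Put $L=P^{10}$, and let $k$ be minimal with $T=2^kw\geq L^3$.
The core and the frame have $m^{O(1)}$ tasks, and
\begin{equation}
\label{eq:sizes}
M\geq X^{22(z-1)-1}\geq X^zL,\qquad W\geq X^{1776},\qquad \mu_1,\mu_2\geq X^{z-1}>200NW.
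\end{equation}

\section{A Valid Schedule}
\label{sec:schedule}

The remaining tasks of $A_m$ are rigid \emph{guests}.
We define them while constructing a schedule on all rounds in $\Z$, using the second schedule of \cref{lem:frame}.

\existenceLemma*

\begin{proof}
\emph{Placements.}
Lane $h$ has height $h$.
Put $E_h$ in the even rounds and the joint in the rounds congruent to $2h+1$ modulo $4$.
In a gate lane, put the $\kappa_s$-chain in the rounds congruent to $2s$ modulo $2N$, and put the $d$-chains in the rounds divisible by $z$.
Every $q$-chain continues in the rounds divisible by $q$, with one exception.
For each gate lane and each $s$, we choose below a residue $\beta$ modulo $\mu_i$, and the corresponding chains with $q\in\Q_i$ continue in the residue $\beta$.
The corresponding blocker takes the rounds that are congruent to $\beta$ modulo $\mu_i$ and to $2s$ modulo $2N$, and are divisible by $3d\pi_h\pi_h'\kappa_s$.
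It meets no pin.

Link $h$ takes the odd rounds that are divisible by $3\zeta\pi_h\pi_{h+1}$ and congruent to $1$ or $2$ modulo $7$, according to the parity of $h$.
It alternates between the joints of lanes $h$ and $h+1$, and no two links collide.

\emph{Seats.}
The walker and the partners of a cell take the rounds divisible by $W$.
Consider such a round and a zone of the cell.
If the round is odd, then exactly one key lane of the zone is free.
If it is even, then each gate lane is free unless a blocker is present.
The \emph{seat} of the zone is the free key lane or the first free gate lane.
For each $s$, the rounds with no seat form one class modulo $M$, or modulo $5M$ in the special zone.
By choosing the residues $\beta$, we can make these $N$ classes contain any $N$ consecutive even multiples of $W$.
We call this a \emph{burst}.

Let $\gamma=4NW$.
Give the cells the offsets $a=iB/c$ for $i=0,\ldots,c-1$.
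In a cell with offset $a$, place the bursts of the special zone in $[a,a+\gamma)+5M\Z$.
Place those of ordinary zone $j$ in $[a-j\gamma,a-(j-1)\gamma)+M\Z$.
Modulo $M$, burst rounds of different zones of a cell differ by a nonzero amount less than $37\gamma$.
By~\eqref{eq:sizes}, they differ modulo $\mu_1$ and modulo $\mu_2$.
So during a burst of one zone, the first two gate lanes of the cyclically next zone are free, and we use the second as an additional seat.
Thus every multiple of $W$ has $37$ seats.
The walker takes a seat of its current zone, and the partners take the others.

\emph{The walker.}
Modulo $B$, the walker is in ordinary zone $j$ from round $a+(j-1)(M-\gamma)$ until round $a+j(M-\gamma)$.
It leaves zone $36$ early, at some time in the \emph{hop window}
\[
\bigl[\,a+35M+M/4,\ a+35M+3M/4\,\bigr],
\]
and then stays in the special zone until round $a+40M$.
It avoids all bursts.
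Its height rises by at most $23$ within a zone, and all its changes of zone except the hop go downward.
For the hop, it suffices to give the walker one extra execution in the hop window, at any height, in a round not divisible by $W$.
The hop windows of all cells have length $M/2$ and are evenly spaced at distance $B/c$.

\emph{The pool and the fillers.}
The rounds in the joint of lane $1$ that are divisible by $7$ and congruent to $1$ modulo $d$ form a class with modulus $g=84d\zeta\pi_1$.
These rounds are unused in lane $1$, and none is divisible by any $W$.
Choose $i$ with $4m<B/(cg2^i)\leq8m$, and put $G=g2^i(\lceil B/(cg2^i)\rceil-1)$.
Then
\[
\sigma_0:=m\,(1-cG/B)\in(0,\nicefrac14].
\]
The \emph{pool} is a subclass of these rounds with modulus $G$, in lane $1$.

We fill all other unused work days with guests.
In each open leaf, the unused rounds form a Boolean combination of at most $30$ residue classes.
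The modulus of each of these classes is a product of $m^{O(1)}$ factors of size $m^{O(1)}$.
By splitting along one factor at a time, we extend each class to a partition of $\Z$ into $m^{O(1)}$ classes.
The common refinement of these partitions again consists of $m^{O(1)}$ classes.
For each of its unused classes, we add a guest whose nominal period is the modulus of the class.
We call these guests \emph{fillers}.
Every work day outside the pool is now used, so
\begin{equation}
\label{eq:saturated}
\sum_{\text{core and fillers}}\frac1b=w-\frac1G.
\end{equation}

\emph{The greedy guests.}
For $i\in[m]$, let $k_i=\lfloor1/\sigma_{i-1}\rfloor+1$ and $\sigma_i=\sigma_{i-1}-1/k_i$.
Then $0<\sigma_i<\sigma_{i-1}^2$.
Add a guest with nominal period $mGk_i$, and place it in the $i$-th subclass of the pool modulo $mG$.
The guest with $i=m$ is the last task.
For $0\leq j\leq m$ we have
\begin{equation}
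\label{eq:greedy}
\frac1G-\sum_{i\leq j}\frac1{mGk_i}=\frac cB+\frac{\sigma_j}{mG}.
\end{equation}
Hence an interval of $\ell$ rounds contains at least $\ell c/B-m-1$ unused pool rounds.

A connected union of $j$ hop windows has length at least $(j-1)B/c+M/2$.
It therefore contains at least $j-1+c/80-m-1=j$ unused pool rounds.
By Hall's theorem for families of finite sets~\cite{Hall}, the hop windows have distinct representatives among these rounds.
They supply all the extra executions.
\end{proof}

\section{Calm Stretches}
\label{sec:calm}

Fix a valid schedule for $A_m$ without its last task, and let $x_1<x_2<\cdots$ be its work days.
By \cref{lem:frame}, the \emph{delay} $x_{i+w}-x_i-T$ is nonnegative.
For an interval $I$ of days, let $\loss(I)$ be the sum of the delays with $x_i\in I$, divided by $T$.

If a core task with nominal period $b$ occurs on day $x$ and next on day $x'$, then this gap has \emph{excess} $(bT-(x'-x))/(bT)$.
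The excess is at least $-w/T$, and it is nonnegative for rigid tasks.
Let $\cost(I)$ be $\loss(I)$ plus the excesses of all gaps of core tasks that start in $I$.
Define $\cost^+(I)$ in the same way, omitting negative excesses.
We first show that an interval of small cost contains a stretch that resembles the schedule of \cref{sec:schedule}.

\begin{lemma}
\label{lem:calm}
Let $\mathcal T$ be the skeleton and $Q=X^4$, or let $\mathcal T$ be the core and $Q=P$.
An interval $I$ of $Q^{10}T$ days with $\cost^+(I)<R$ contains a stretch of $Q^3$ rounds with the following properties.
\begin{enumerate}[(a)]
\item The work days are the days $tT+\theta+j$ with $j\in[w]$, for some integer $\theta$. We call $t$ the round and $j$ the height.
\item Each task of $\mathcal T$ occurs exactly in the rounds of one class modulo its nominal period.
\item The lanes $1,\ldots,w$ occupy the heights in increasing or in decreasing order. Each rigid task of $\mathcal T$ stays in its lane, and the pins of $\mathcal T$ follow placements of the trees. All $E_h$ lie in rounds of the same parity, which we call even.
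\item If $\mathcal T$ is the core, then each walker stays within distance $23$ of the inner lanes of one zone of its own cell. The placements in this zone determine the class of the walker. The placement of a gate lane determines the classes of its blockers.
\end{enumerate}
\end{lemma}

We call such a stretch \emph{calm} for $\mathcal T$.

\begin{proof}
We shorten stretches by $Q$ rounds at their ends whenever necessary.

\emph{Rounds.}
Some subinterval of $Q^7T$ days has $\cost^+<Q^{-2}\leq1/(16wQ)$.
In it, the total delay is less than $T/(16w)$, and each gap of a task of $\mathcal T$ has length in $(bT-T/(16w),\,bT+w]$.
Near its beginning, two consecutive work days are at distance at least $T/w$.
Cut there, and group the following work days into rounds of $w$.
The day at height $j$ in round $t$ is $tT$ plus an offset depending on $j$, up to an error in $[0,T/(16w))$.
These offsets differ by at most $T-15T/(16w)$.
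Hence every gap spans exactly $b$ rounds, which gives (b).
Since $x_{i+bw+j}\geq x_i+bT+j$ for $j\geq0$, the height of a task rises by at most its ascent bound.

Each rigid task thus changes its height fewer than $w$ times.
We pass to a stretch of $Q^5$ rounds in which no rigid task of $\mathcal T$ does so.
The stretch is long enough that rigid tasks at the same height have disjoint classes in $\Z$.

\emph{Placements.}
Pins of the $\pi_h$-chain and of the $\pi_g$-chain have coprime nominal periods for $g\neq h$, so they cannot share a height.
There are $w$ labels and $w$ heights.
Hence each label has its own height, which we identify with its lane.
These pins have gaps of at most $\pi_hT$, so all delays are zero.

By $(*)$, the other pins of the skeleton are in their own lanes, in the class left by the $\pi_h$-chain.
Call a pin \emph{leading} in a subtree if it is the whole subtree or a child of its root.
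A leading pin of $E_h$ collides with any leading pin of the $\zeta$-chain or of $O_h$ in the same class modulo $2\pi_h$.
Pins of the latter two kinds collide if they are in the same class modulo $4\pi_h$.
So these three subtrees lie as in a placement.
By $(*)$, the two pins next to the joint also lie below the $\zeta$-chain.

Now let $\mathcal T$ be the core, and consider a rigid task outside the skeleton.
Its nominal period is coprime to $\zeta$.
For every other lane $g$, it is also coprime to $\pi_g$, or $g$ is inner and it is coprime to $\pi'_g$.
By $(*)$, the task lies in its own lane, below the $\pi_h'$-chain.

We continue downward.
At each remaining fork, the subtrees begin with chains whose sizes are pairwise coprime.
Leading pins of different subtrees cannot share a child class, and there are as many subtrees as child classes.
So each subtree receives one class.
The nominal period of a deeper pin is coprime to the sizes of the chains that begin the other subtrees, so by $(*)$ this pin lies in its own subtree.
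Thus the pins follow placements.

In the same way, a blocker lies below its own $\kappa_s$-chain.
Its nominal period is coprime to $z$, so it visits every child of the next fork and must use the open leaf below each.
This determines its class.

\emph{Order.}
Consider link $h$.
A position that is not occupied by the skeleton pins, other than the joints of lanes $h$ and $h+1$, lies in a class modulo $\pi_g$ with $g\neq h,h+1$, or modulo $\pi'_h$ or $\pi'_{h+1}$.
The link meets each of these at most $w$ classes at most once in $X$ consecutive occurrences.
Hence three consecutive occurrences are in the two joints.

Each joint lies in one class modulo $4$, and the nominal period of the link is $2$ modulo~$4$.
So these occurrences alternate between the two lanes.
The joints therefore lie in different classes modulo $4$ of the same parity.
The link moves in both directions with ascent bound $1$, so the two lanes are on adjacent days.
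This proves (a) and (c).

\emph{Walkers.}
A walker alternates between even and odd rounds.
In even rounds, only gate lanes are available.
Its height rises by at most $46<2D$ between even rounds, so it cannot enter a higher zone.
We pass to a stretch of $Q^3$ rounds in which the even occurrences of each walker are in a single zone.
The odd occurrences are then within distance $23$ of the inner lanes of that zone.

Let $h$ be the first key lane of the zone.
The subtree $O_h$ lies in one odd class modulo $4$, and the corresponding subtree of the other key lane lies in the other.
Since $\zeta>w$, some residue modulo $\zeta$ avoids all joints.
Every occurrence of the walker with this residue and in the class of $O_h$ modulo $4$ must use an open leaf of $O_h$.
If the zone belonged to another cell, then $W$ would be coprime to $4\zeta\pi_h$, contradicting $(*)$.
As $W$ is coprime to $4z_0\zeta$, these occurrences visit every child of the fork $F(\mathcal K_h)$.
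This determines their residue modulo each prime factor of $W$.
\end{proof}

\begin{lemma}
\label{lem:events}
Suppose that a walker is in a zone during a stretch that is calm for the core.
For each even residue modulo $2N$, there is a class of rounds with this residue, contained in the class of the walker, in which the placements and the blockers occupy all $24$ inner lanes.
Its modulus is $M$ in an ordinary zone and $5M$ in a special zone.
\end{lemma}
\begin{proof}
Let $C$ be the class modulo $2NW$ formed by the rounds of the walker with the given residue.
The key lanes are occupied in even rounds.
We find a residue modulo $\mu_i$ for which the $i$-th gate lane is occupied in the rounds of $C$.

The class $C$ lies in the class of a pin, or in the class of a single $q$-chain with $q\in\Q_i\cup\{d\}$.
In the first case, any residue works.
If $q\in\Q_i$, take a residue that agrees modulo $q$ with a pin of this chain.
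If $q=d$, then $C$ lies in the class of a pin or in the open leaf below the chain.
In the latter case, $C$ agrees with a blocker modulo $6Nd\pi_h\pi'_h\kappa_s$, and we take the residue of this blocker.

The numbers $2NW,\mu_1,\ldots,\mu_{22}$ are pairwise coprime, so these conditions define the required class.
\end{proof}

We fix such classes by a rule that depends only on the placements in the zone.
Their rounds are the \emph{events} of the zone, and the residue modulo $2N$ is the \emph{type} of an event.

\section{The Cost of a Schedule}
\label{sec:cost}

We show that every schedule pays $c/B$ per round in the long run, which is exactly what the hops in \cref{sec:schedule} cost.

Divide the days into \emph{blocks} of $LT$ days.
A block is \emph{heavy} if its $\cost^+$ is at least $R$.
An \emph{era} is a maximal run of blocks that are not heavy.
In each block of an era, choose a stretch that is calm for the core.
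The first work day of its middle round is a \emph{checkpoint}.
In the same way, choose a \emph{skeleton checkpoint} in each consecutive subinterval of $X^{40}T$ days, using a stretch that is calm for the skeleton.
Checkpoints also count as skeleton checkpoints.
A \emph{step} is the interval between consecutive checkpoints of an era.
It has $\cost^+<2R$.

\begin{lemma}
\label{lem:shift}
Between consecutive skeleton checkpoints of an era, the order of the lanes does not change, and $\theta$ decreases modulo $T$ by an integer $x\geq0$ that is at most twice the loss of this interval.
\end{lemma}
\begin{proof}
Let $\theta$ decrease by $x\in[0,T)$ modulo $T$.
Lane $h$ then moves earlier by $x+\Delta_h$ modulo $T$.
Here all $\Delta_h$ are zero if the order is unchanged, and they are $1-w,3-w,\ldots,w-1$ in some order if it is reversed.
If a lane moves earlier by $y\in[0,T)$ modulo $T$, then the pins of its $\pi_h$-chain have total excess at least $y/(2T)$.

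If $x\geq T/4$, then at least half of the lanes have $y\geq T/8$.
This costs $w/32>2R$, which is impossible.
So $x<T/4$.
The top $\min\{x,w\}$ old positions are not among the new ones.
For each of them, the subsequence $x_i,x_{i+w},\ldots$ must be delayed by at least $T-x-w\geq T/2$ to reach a new position.
Thus the loss is at least $\min\{x,w\}/2$, which gives $x<4R$ and the claimed bound.
If the order were reversed, at least $w/4$ lanes would now have $y\geq T/2$, at a cost of $w/16>2R$.
\end{proof}

We number the rounds throughout an era so that $\theta$ decreases by exactly these amounts.
The total decrease in a step is its \emph{shift}.
It is less than $4R$.
A step has at most $3L$ rounds.

Consider a core task with nominal period $b$, and a step with shift $x$.
Let its first occurrences after the two checkpoints be in rounds $t,t'$ at heights $j,j'$, and let them be $n$ gaps apart.
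Its \emph{advance} in the step is $e=nb-(t'-t)$, and its total excess is
\begin{equation}
\label{eq:advance}
\frac eb+\frac{x+j-j'}{bT}.
\end{equation}
This total is at least $-nw/(bT)$, and $nw+x+w<T$.
Hence $e\geq0$.
The class of the task changes by $-e$ modulo $b$, and $j=j'$ if the task is rigid.
A zone is \emph{disturbed} in a step if some rigid core task of its lanes, including its walls, has positive advance.

\begin{lemma}
\label{lem:disturb}
If a rigid core task of a lane has positive advance in a step, then $\sum e/b\geq\nicefrac29$, where the sum is over the rigid core tasks of this lane.
\end{lemma}
\begin{proof}
If every pin has an advance divisible by its nominal period, then the placement is unchanged.
So are the classes of the blockers, and any positive advance contributes at least~$1$.

Otherwise, take a highest node, with modulus $n$ and $q$ children, such that some pin below it has an advance not divisible by $nq$.
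All advances of pins below it are divisible by $n$.
For each child that is not open, the pins in its subtree have a common value $r\in\{0,\ldots,q-1\}$ of $e/n$ modulo $q$.
These pins fill at least $\nicefrac23$ of the class of the child, so they contribute at least $2r/(3q)$.
Some $r$ is positive.

If no child is open, then the classes of the children are permuted.
The values $r$ then sum to a positive multiple of $q$, and the total is at least $\nicefrac23$.
If some child is open, then $q=3$, and the total is at least $\nicefrac29$.
\end{proof}

In particular, the parity of the classes $E_h$ does not change in a step, since that would cost $2w/9>2R$.
We take it to be even throughout the era.

The next lemma controls what happens between checkpoints, where the schedule may be far from calm.

\begin{lemma}
\label{lem:walls}
Consider a step with shift $x$, a zone $Z$ that is not disturbed in it, and a walker with advance zero.
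\begin{enumerate}[(a)]
\item The walker does not start in a zone below a wall of $Z$ and end in a zone above this wall.
\item If the walker starts and ends in $Z$, then the step contains at most $x$ events of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ have its value at the first checkpoint.
For a task with advance zero, match its occurrences in the step, in order, with the rounds $t$ of its class.
Write the day of an occurrence as $tT+\theta+o$, and call $o$ its \emph{offset}.
The offset rises by at most the ascent bound between consecutive occurrences.
For a rigid task of $Z$ at height $j$, it decreases monotonically from $j$ to $j-x$.

A round is \emph{spoiled} if it lies between consecutive skeleton checkpoints at which $\theta$ differs.
Such checkpoints are at most $3X^{40}<W$ rounds apart.
Hence at most $x$ rounds of the walker are spoiled.

Let $t$ be an even round that is not spoiled, and let $x'\leq x$ be the shift accumulated so far.
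A wall pin at height $j$ has offset $j-x'$ at both surrounding skeleton checkpoints, and hence in between.
So in round $t$, the wall pins occupy all offsets of the two walls, moved down by $x'$.

The \emph{middle} of a wall is obtained by removing $4R+23$ heights at each end.
It contains at least $900R$ heights.
To pass upward through a middle, the walker must have its offset in this middle in more than $4R>x$ even rounds.
All these rounds would be spoiled, which is impossible.
This proves (a).

In (b), it follows that the walker is never below the middle of the lower wall or above the middle of the upper wall.
Suppose that an event is not spoiled.
In this round, the walker and $24$ rigid tasks of the inner lanes all have offsets between the outer ends of the shifted walls.
The wall pins leave only $24$ days there, a contradiction.
\end{proof}

A shift can thus rescue all walkers at once, each from one event.
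This is why every zone has $N$ types of events.
Fix a finite part of an era that begins and ends at checkpoints.
Let $\lambda$ be its number of rounds, and let $\ell$ be its loss.
Its total shift is at most $2\ell$.
By \cref{lem:walls}(b), we can choose for each zone a type such that at most $2\ell/N$ steps both satisfy the hypotheses of \cref{lem:walls}(b) and contain an event of this type.
A step is \emph{bad} for the zone if it is one of these steps, or if the zone is disturbed in it.
From now on, we consider only events of the chosen types.

\begin{lemma}
\label{lem:ladder}
For a cell, let $y$ be the total advance of its walker divided by $W$.
Let $\nu$ be the number of pairs consisting of one of its zones and a step that is bad for that zone.
Then $y+\nu/5\geq\lambda/B-2$.
\end{lemma}
\begin{proof}
Measure all advances of the walker in units of $W$.
A \emph{stay} is a maximal run of checkpoints at which the walker is in the same zone, such that the steps between them have advance zero and are not bad for this zone.
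No event of the zone lies between the first and last checkpoints of a stay.
So an ordinary stay, together with the following step, lasts at most $M+3L$ rounds.
We use two facts about a period with no bad step for a zone $Z$.
\begin{enumerate}[(i)]
\item The advance between two stays in $Z$ is an integer, since the placements determine the class of the walker.
\item The walker cannot pass both from $Z$ to another zone and from that zone to $Z$, in either order, with advance zero on both passages. One passage would go upward across a wall of $Z$, contradicting \cref{lem:walls}(a).
\end{enumerate}
In particular, the integer in (i) is positive.

Let $S_1,S_2,\ldots$ be the special stays.
Let $t_i$ be the first event at or after the start of $S_i$, for the placements during $S_i$.
It is not before the end of $S_i$, and it is less than $5M$ rounds after its start.
Segment $i$ is the period between $S_i$ and $S_{i+1}$.
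If it contains $n_i$ ordinary stays, then
\begin{equation}
\label{eq:segment}
t_{i+1}-t_i\leq5M+3L+n_i(M+3L).
\end{equation}

Call a segment \emph{regular} if it contains no bad step for any zone of the cell.
Its advance is then a positive integer $h$.
By (i) and (ii), each ordinary zone has at most $h$ stays in it.
Indeed, $h+1$ stays would include one before any advance and one after all of it.
So $n_i\leq36h$, and~\eqref{eq:segment} gives $t_{i+1}-t_i<hB+5M$.
Both $t_{i+1}-t_i$ and $hB$ are multiples of $5M$.
Hence $t_{i+1}-t_i\leq hB$.

Let $y'$ be the advance outside regular segments.
Consider two consecutive stays in an ordinary zone $Z$, among those outside regular segments, with no bad step for $Z$ between them.
The part of the advance between them that lies outside regular segments is an integer by (i).
It is positive by (ii), because regular segments begin and end in the special zone.
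Therefore at most $36(y'+1)+\nu$ ordinary stays lie outside regular segments.
At most $\nu$ segments are not regular.
Adding~\eqref{eq:segment} over these segments, and including the time before $t_1$ and after the last $t_i$, we obtain
\[
\lambda\leq B(y-y')+(\nu+1)(5M+3L)+\bigl(36(y'+1)+\nu\bigr)(M+3L)\leq By+8M\nu+2B.
\]
This also holds if there is no special stay.
Dividing by $B=40M$ proves the lemma.
\end{proof}

\rarityLemma*

\begin{proof}
Consider a part of an era as above.
Sum~\eqref{eq:advance} over its steps and over all core tasks.
The height terms telescope and contribute at least $-1$ in total.
By \cref{lem:disturb}, each disturbance contributes more than $\nicefrac15$.
There are at most $37c\cdot2\ell/N\leq5\ell$ other pairs of a zone and a bad step, so the loss pays $\nicefrac15$ for each of them.
Summing \cref{lem:ladder} over the cells shows that the cost of this part is at least
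\[
c\lambda/B-2c-1.
\]
Its length in days is at most $\lambda T$.

Now take the first $\tau$ days, where $\tau$ is a multiple of $LT$, and let $H$ of their blocks be heavy.
They meet at most $H+1$ eras.
Apply the bound to the part of each era between its first and last checkpoints within these days.
The remaining time lies in at most $3H+2$ blocks.
It has $\cost^+$ at least $HR$, and its negative excesses amount to at most $w^2L/T<\nicefrac13$ per block.
Since $3Lc\leq B$ and $R=2c+3$, the total cost is at least
\[
\frac cB\Bigl(\frac\tau T-(3H+2)L\Bigr)-(H+1)(2c+1)+HR-\frac{3H+2}3\;\geq\;\frac{c\tau}{BT}-O(1).
\]
Here and below, $O(1)$ is independent of $\tau$.

The number of work days is $w\tau/T$ minus the loss, up to $O(1)$.
The number of occurrences of a core task is $\tau/(bT)$ plus its total excess, up to $O(1)$.
Each guest other than the last task occurs at least $\tau/(bT)-1$ times.
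By~\eqref{eq:saturated} and~\eqref{eq:greedy}, the number of holidays is therefore at most
\[
\frac\tau T\Bigl(\frac1G-\sum_{i<m}\frac1{mGk_i}-\frac cB\Bigr)+O(1)=\frac\tau T\cdot\frac{\sigma_{m-1}}{mG}+O(1).
\]
Finally, $\sigma_{m-1}\leq2^{-2^{m-1}}$.
\end{proof}

\section{Proofs of the Main Results}
\label{sec:proofs}

\begin{proof}[Proof of \cref{thm:main}]
Let $A_m$ have at most $m^C$ tasks for large $m$.
Given $n$, take the largest $m$ with $m^C+10\leq n$.
We may increase the period of the last task so that it is the largest.

Apply the following operation until the dimension is $n$: replace each period $a$ by $2a+1$, and add a task of period $2$.
The operation preserves schedulability, since the new task can take every second day.
Conversely, the days not used by the new task are at distance at least $2$ from each other in any valid schedule.
Deleting the days of the new task therefore turns gaps of at most $2a+1$ into gaps of at most $a$; compare~\cite{Kawamura}.
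Apart from an initial segment, this gives a valid schedule for the old tasks, in which holidays are no rarer.
So the bound of \cref{lem:rarity} is preserved.

The operation is applied at least ten times, so the final density is at most
\[
\sum_{j\geq0}\frac1{3\cdot2^j-1}+2^{-10}<0.877+0.001<0.88.
\]
The theorem follows with $\varepsilon=1/(2C)$.
\end{proof}

\begin{proof}[Proof of \cref{cor:main}]
The first $n-1$ tasks have a valid schedule with infinitely many holidays, namely the days of task $n$.
By \cref{thm:main}, they have none with a holiday in any $a$ consecutive days if $a<2^{2^{n^\varepsilon}}$.
This proves the claim about $a_n$ and refutes both conjectures.
In a periodic schedule of length $p$, task $n$ has frequency at least $1/p$, which proves the claim about the length.
\end{proof}

\begin{proof}[Proof of \cref{prop:upper}]
Lower the periods until the instance is minimal among the schedulable ones, and sort them.
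Fix $j$ with $0\leq j<n$.
Record the time since the last execution of each of the first $j$ tasks.
There are at most $p=a_1\cdots a_j$ such states.
Task $n$ occurs infinitely often, so the state graph has a cycle through a holiday of the first $j$ tasks.
A shortest such cycle has length at most $p$.

Repeat this cycle, and give its holidays to the other tasks in turn.
Each of them then has gaps of at most $np$.
Minimality yields $a_{j+1}\leq na_1\cdots a_j$, and induction gives $a_j\leq n^{2^{j-1}}$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Let $h(n)$ be the largest period in a minimal schedulable instance of dimension $n$.
We have shown that
\[
n^{\varepsilon}\leq\log_2\log_2h(n)\leq n+\log_2\log_2 n
\]
for large $n$.
Our $\varepsilon$ is small, and we have not tried to optimize it.
A lossless buffer for $m$ greedy tasks that uses only $O(m)$ tasks would give $\log\log h(n)=\Theta(n)$.

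Our counterexamples are very large, and the smallest dimension in which \cref{conj:kernel} fails remains open.
It would also be interesting to locate the density, between $\nicefrac56$ and $0.88$, at which schedules of singly exponential length stop being sufficient for integer instances.

\end{document}
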